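\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title{Subcompact Cardinals, Very Good Scales, and Weak Square at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\AP}{\mathrm{AP}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\Col}{Col}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Cummings, Foreman and Magidor asked whether a very good scale implies weak
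square, and Gitik and Sharon gave a negative answer at $\aleph_{\om^2}$.
We settle the question at $\aleph_\om$. From a cardinal $\ka$ that is
$\ka^{+\om+1}$-subcompact we obtain a model of GCH in which every infinite
product of the $\aleph_n$ carries a very good scale, while the
approachability property, and hence weak square, fails at $\aleph_\om$.
The same construction shows that $\aleph_\om$ can carry a very good scale
and a bad scale together, with the division of the $\aleph_n$ between the
two prescribed in advance.
\end{abstract}

\maketitle

\section{Introduction}

Square principles at a singular cardinal $\mu$ strongly constrain the scales
at $\mu$. By work of Shelah, the weak square $\square^*_\mu$ implies the
approachability property $\AP_\mu$, which in turn implies that all scales of
length $\mu^+$ are good (see \cite{Notes}). Cummings, Foreman and
Magidor~\cite{CFM} showed that $\square_{\mu,\nu}$ for $\nu<\mu$ yields a
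\emph{very good} scale, and asked whether the existence of such a scale
implies $\square^*_\mu$. Gitik and Sharon~\cite{GS} answered this for
$\mu=\aleph_{\om^2}$, with a model in which there is a very good scale and
$\AP_\mu$ fails. Cummings and Foreman~\cite{CF} then found a bad scale in
the same model. That construction keeps infinitely many cardinals between
consecutive points of a Prikry sequence, and does not reach $\aleph_\om$.

At $\aleph_\om$ the closest results concern good scales. Levine and
Mildenberger~\cite{LM} proved that all scales can be good while
$\square^*_{\aleph_\om}$ fails, and Jakob and Levine~\cite{JL} obtained a
good scale together with the failure of $\AP_{\aleph_\om}$. To our knowledge
the question about very good scales has remained open at $\aleph_\om$, as
has the question whether $\aleph_\om$ can carry both a good scale and a bad
one.

In this article we answer both questions (Theorem~\ref{main}). Given an
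infinite $A\subseteq\om$, we construct a model of GCH in which
$\AP_{\aleph_\om}$ fails, $\prod_{n\in A}\aleph_n$ carries a very good
scale, and $\prod_{n\in B}\aleph_n$ carries no good scale whenever
$B\setminus A$ is infinite. The case $A=\om$ shows that even very good scales
on all products do not imply weak square.

The proof rests on two ideas from the work of Brooke-Taylor and
Friedman~\cite{BF} on subcompactness embeddings
$\pi:H_{\bar\la}\to H_\la$. The first is that the ordinal
$\sup\pi[\bar\la]$ obstructs squares and good scales. The second is that one
may force more at $\bar\la$ than at $\la$: if the generic object at
$\bar\la$ is followed by a suitable club, then its image under $\pi$ is a
master condition. Here the generic object is a scale, and the club makes
$\sup\pi[\bar\la]$ very good. The difficulty is to add this club without
making $\sup\pi[\bar\la]$ approachable, and this is done in
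Theorem~\ref{thread}.

Several other ingredients are borrowed. Namba forcing was used by Magidor to
produce bad points (see \cite{CM}). Its combination with a generic scale, and
its use to prevent approachability, come from \cite{LM,JL}. The device of
refuting a counterexample for each possible critical point with a single
embedding is taken from Hayut~\cite{H} and Eskew and Hayut~\cite{EH}. We
combine it with Laver's term forcing, so that no iteration theorem for Namba
forcing is needed.

\section{Preliminaries}

We write $\Cof(\tau)$ for the class of ordinals of cofinality $\tau$, and
$\pi[X]$ for the pointwise image of $X$. For functions on a subset of $\om$,
$f<^*g$ means that $f(n)<g(n)$ for all but finitely many $n$. Stronger forcing
conditions are smaller.

Let $A\subseteq\om$ be infinite, and let $\langle\mu_n\mid n\in A\rangle$ be
an increasing sequence of regular cardinals with supremum $\mu$.

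\begin{defn}
Let $\langle f_\al\mid\al<\eta\rangle$ be $<^*$-increasing in
$\prod_{n\in A}\mu_n$. An ordinal $\ga\le\eta$ of uncountable cofinality is
\emph{good} if there are an unbounded $X\subseteq\ga$ and $m<\om$ such that
$f_\al(n)<f_\be(n)$ whenever $\al<\be$ lie in $X$ and $n\in A\setminus m$.
It is \emph{very good} if $X$ can be taken to be club in $\ga$.

The sequence is a \emph{scale} if $\eta=\mu^+$ and it is $<^*$-cofinal in the
product. A scale is \emph{very good} if every $\ga<\mu^+$ of uncountable
cofinality is very good. It is \emph{good} if every $\ga$ of uncountable
cofinality in some club is good, and \emph{bad} otherwise.
\end{defn}

Changing $A$ by a finite set makes no difference to these notions. The
restriction of a very good scale to an infinite subset of $A$ is again a very
good scale.

\begin{defn}
$\AP_\mu$ asserts that there are a sequence
$\langle a_\xi\mid\xi<\mu^+\rangle$ and a club of limit ordinals $\ga<\mu^+$,
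each of which has a cofinal subset of order type $\cf(\ga)$ all of whose
proper initial segments belong to $\{a_\xi\mid\xi<\ga\}$.
\end{defn}

The only fact we need about weak square is that $\square^*_\mu$ implies
$\AP_\mu$ (see \cite{Notes}). The next two lemmas are standard and go back to
Shelah~\cite{Sh}. They let us move witnesses into the range of an embedding.

\begin{lemma}\label{sandwich}
Let $\langle e_\al\mid\al<\mu^+\rangle$ be a scale in a product that carries a
good scale. There is a club $C\subseteq\mu^+$ such that for
$\ga\in C\cap\Cof(\om_1)$, every unbounded $X\subseteq\ga$ has a subset of
order type $\om_1$ witnessing that $\ga$ is good for
$\langle e_\al\mid\al<\mu^+\rangle$.
\end{lemma}
\begin{proof}
Let $\langle f_\al\mid\al<\mu^+\rangle$ be a good scale. Let $C$ be a club
witnessing this, such that the two scales are cofinally interleaved below each
point of $C$. Suppose $Y$ and $m$ witness that $\ga\in C\cap\Cof(\om_1)$ is good
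for the $f_\al$. Choose increasing cofinal sequences of ordinals $y_i\in Y$ and
$x_i\in X$, for $i<\om_1$, with $f_{y_i}<^*e_{x_i}<^*f_{y_{i+1}}$. For some
$m'\ge m$ there are uncountably many $i$ for which both inequalities hold from
$m'$ onward. The corresponding $x_i$ form the required set.
\end{proof}

Taking $A=\om$, by a \emph{covering matrix} we mean a family of sets
$D(n,\be)$, for $n<\om$ and $\be<\mu^+$, such that
\begin{itemize}
\item $\be$ is the increasing union of the sets $D(n,\be)$,
\item $|D(n,\be)|\le\mu_n$,
\item if $\al\in D(n,\be)$ then $D(n,\al)\subseteq D(n,\be)$.
\end{itemize}
One exists by recursion: write $\be$ as an increasing union of sets $b_n$ with
$|b_n|\le\mu_n$, and put $D(n,\be)=b_n\cup\bigcup_{\al\in b_n}D(n,\al)$.

\begin{lemma}\label{matrix}
Suppose that $2^{\aleph_0}<\mu$, that $\AP_\mu$ holds, and that $D$ is a
covering matrix. There is a club $C\subseteq\mu^+$ such that for
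$\ga\in C\cap\Cof(\om_1)$ and unbounded $X\subseteq\ga$, there are $m<\om$ and
an unbounded $X'\subseteq X$ of order type $\om_1$ with
$X'\cap\be\subseteq D(m,\be)$ for all $\be\in X'$.
\end{lemma}
\begin{proof}
Let $\langle a_\xi\mid\xi<\mu^+\rangle$ and $C$ witness $\AP_\mu$. Since
$2^{\aleph_0}<\mu$, we may shrink $C$ so that each $\ga\in C$ has the following
closure property. If $\xi,\eta<\ga$, the set $a_\xi$ is countable,
$b\subseteq a_\xi$, and $b\subseteq D(n,\be)$ for some $\be>\eta$, then the least
such $\be$ is below $\ga$.

Let $\ga\in C\cap\Cof(\om_1)$, let $Y\subseteq\ga$ be as in the definition of
$\AP_\mu$, and fix $n$ such that $Y'=Y\cap D(n,\ga)$ is unbounded. By the closure
property, each countable subset of $Y'$ is contained in $D(n,\be)$ for cofinally
many $\be<\ga$. So we can choose increasing cofinal sequences of ordinals
$\be_i<x_i<y_i$, for $i<\om_1$, with $x_i\in X$, $y_i\in Y'$ and
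$\{y_j\mid j<i\}\subseteq D(n,\be_i)$. There are $m\ge n$ and an uncountable
$I\subseteq\om_1$ such that $\be_i\in D(m,x_i)$ and $x_i\in D(m,y_i)$ for all
$i\in I$. For $j<i$ in $I$ we have
\[
x_j\in D(m,y_j)\subseteq D(m,\be_i)\subseteq D(m,x_i),
\]
so $X'=\{x_i\mid i\in I\}$ is as required.
\end{proof}

Our large cardinal hypothesis is the one introduced in \cite{BF}.

\begin{defn}
A cardinal $\ka<\la$ is \emph{$\la$-subcompact} if for each
$R\subseteq H_\la$ there are cardinals $\rho<\bar\la<\ka$, a set
$\bar R\subseteq H_{\bar\la}$ and an elementary embedding
$\pi:(H_{\bar\la},\in,\bar R)\to(H_\la,\in,R)$ with critical point $\rho$ and
$\pi(\rho)=\ka$.
\end{defn}

Finitely many predicates may be used in place of $R$. We need only the case
$\la=\ka^{+\om+1}$, which under GCH follows from $\la$-supercompactness
\cite{BF}. In this case $\ka$ and $\rho$ are inaccessible, and
$\bar\la=\rho^{+\om+1}$ by elementarity. The embedding fixes every subset of
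$\om$ and is continuous at ordinals of cofinality $\om$.

From now on $V$ satisfies GCH, and $A\subseteq\om$ is a fixed infinite set. For
inaccessible $\rho$ we put
\[
\rho_n=\rho^{+n+2}\quad(n<\om),\qquad \rho_\om=\rho^{+\om},\qquad
\la_\rho=\rho^{+\om+1},
\]
always as computed in $V$.

\section{Very good scales}

Let $\rho$ be inaccessible. In an extension of $V$ by a partial order of size
at most $\rho^+$, the $\rho_n$ are still regular and
$2^{\rho_\om}=\rho_\om^+=\la_\rho$. Moreover every member of
$\prod_n\rho_n$ lies pointwise below one from $V$.

In such an extension, let $\bS_\rho$ consist of the $<^*$-increasing sequences
$\langle f_\al\mid\al\le\ell\rangle$ in $\prod_{n\in A}\rho_n$ such that
$\ell<\la_\rho$ and every $\ga\le\ell$ of uncountable cofinality is very good.
The order is end-extension, and we call $\ell$ the \emph{length} of the
condition. Note that $|\bS_\rho|=\la_\rho$.

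\begin{lemma}\label{S}
The partial order $\bS_\rho$ adds no sequences of ordinals of length less than
$\la_\rho$. Every condition has extensions of all greater lengths below
$\la_\rho$, and the union of a generic filter is a very good scale in
$\prod_{n\in A}\rho_n$.
\end{lemma}
\begin{proof}
Let $s_0$ be a condition, and let $U_i$ be dense and open for $i<\tau$, where
$\tau<\rho_m$ for some $m<\om$. We define a decreasing sequence
$\langle s_i\mid i\le\tau\rangle$, writing $\ell_i$ for the length of $s_i$ and
$g_i$ for its last function. To get $s_{i+1}$, extend $s_i$ into $U_i$, and then
append a function that lies everywhere above both $g_i$ and the last function
so far. For limit $i$, take the union of the earlier conditions and append the
function $g_i$ equal to $\sup_{j<i}g_j(n)$ for $n\in A\setminus m$ and to $0$
for $n\in A\cap m$. If $\ell_i$ has uncountable cofinality, the club
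$\{\ell_j\mid j<i\}$ shows that it is very good.

Thus $\bigcap_{i<\tau}U_i$ is dense. As $\cf(\rho_\om)=\om$, it follows that any
intersection of $\rho_\om$ dense open sets is dense. Induction on
$\be<\la_\rho$ now shows that the conditions of length at least $\be$ are dense,
and conditions may be truncated. Finally, no new functions are added to the
product, and each old one is dominated by a member of the generic sequence.
\end{proof}

We shall force with $\bS_\ka$ after a preparation that depends on the critical
point of an embedding. The following term forcing deals with all possible
preparations at once.

Let $\bL_\rho$ be the lottery sum, that is, the disjoint union with a greatest
element added, of all the partial orders in $H_{\rho^+}$. It has size $\rho^+$,
and a generic filter for a summand may be regarded as a generic filter for
$\bL_\rho$. Let $\bQ_\rho$ be the set of $\bL_\rho$-names $q\in H_{\la_\rho}$ such
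that, for some ordinal $\ell(q)$, the greatest element of $\bL_\rho$ forces $q$ to
be a member of $\dot\bS_\rho$ of length $\ell(q)$. Put $q'\le q$ if it forces that
$q'$ extends $q$. The preorder $\bQ_\rho$ is definable over $H_{\la_\rho}$ from
$\rho$ and $A$, by a formula that does not depend on $\rho$.

An ordinal $\al\le\ell(q)$ is \emph{fixed in $q$ with value $f$} if
$\cf^V(\al)=\om$, $f\in V$, and $\Vdash_{\bL_\rho}q(\al)=\check f$. For
$\al\le\ell(q)$, whether this holds is unaffected by extending $q$.

\begin{lemma}\label{Q}
\begin{enumerate}
\item\label{Q1} If $\dot s$ is an $\bL_\rho$-name for a member of $\dot\bS_\rho$,
then for all sufficiently large $\ell<\la_\rho$ some $q\in\bQ_\rho$ with
$\ell(q)=\ell$ is forced to extend $\dot s$.
\item\label{Q2} $\bQ_\rho$ adds no sequences of ordinals of length less than
$\la_\rho$.
\item\label{Q3} Let $\langle q_k\mid k<\om\rangle$ be decreasing in $\bQ_\rho$, with
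lengths strictly increasing to $\de$. There is $w\in\prod_{n\in A}\rho_n$ such
that for every $g\ge^*w$ in this product, the $q_k$ have a lower bound in which
$\de$ is fixed with value $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $\rho^+$ possibilities for the length of $\dot s$, so
(\ref{Q1}) follows from Lemma~\ref{S}. The last function of any $q\in\bQ_\rho$ is
forced to lie pointwise below a single function in $V$. Hence the construction in
Lemma~\ref{S} can be carried out in $\bQ_\rho$, with all the appended functions in
$V$, and this gives (\ref{Q2}). For (\ref{Q3}), take $w\in V$ that is forced to lie
everywhere above the last function of each $q_k$, and append $g$ to the union of
the $q_k$. Since $\de$ has countable cofinality, there is nothing further to check.
\end{proof}

If $H$ is $\bQ_\rho$-generic, we write $Z$ for the set of ordinals that are fixed in
some member of $H$, and $f_\al$ for the value at $\al\in Z$.

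\section{Namba forcing and clubs}

Our next aim is to add a club subset of $Z$ on which the $f_\al$ increase
pointwise, while keeping $\la_\rho$ far from approachable. Throughout this
section $\rho$ is a fixed inaccessible cardinal. Let
\[
S_n=\begin{cases}
\rho_n\cap\Cof(\om_1)&\text{if }n\in A,\\
\rho_n\cap\Cof(\om)&\text{if }n\notin A.
\end{cases}
\]
The conditions of $\bN_\rho$ are the trees
$T\subseteq\bigcup_k\prod_{n<k}S_n$ with a \emph{stem}: a node comparable with
every node of $T$, such that for each $t\in T$ extending or equal to it, the set
$\{\xi\mid t^\frown\xi\in T\}$ is stationary in $\rho_{|t|}$. The order is
inclusion. The generic branch $h\in\prod_nS_n$ eventually dominates every ground
model member of $\prod_n\rho_n$.

We write $T_t$ for the tree of nodes of $T$ comparable with $t$. If $T$ has a stem
of length $l$, then $T'\le_kT$ means that $T'\le T$, the stems agree, and the two
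trees have the same nodes of length $l+k$. If $T_{k+1}\le_kT_k$ for all $k$, then
the \emph{fusion} $\bigcap_kT_k$ is a condition.

The facts in the next lemma are well known (compare \cite{CM,LM}). By
Lemma~\ref{Q}, forcing with $\bQ_\rho$ does not change $\bN_\rho$, and the lemma holds
both over $V$ and over $V[H]$.

\begin{lemma}\label{N}
Let $T\in\bN_\rho$.
\begin{enumerate}
\item\label{N1} If $\dot\al$ names an ordinal, there are $T'\le_0T$ and $m<\om$ such
that $T'_t$ decides $\dot\al$ for every $t\in T'$ of length $m$.
\item\label{N2} If $T\Vdash\dot g\in\prod_n\dot h(n)$, there are $T'\le_0T$ and
$g\in\prod_n\rho_n$ such that $T'\Vdash\dot g(n)\le g(n)<\dot h(n)$ for all $n$.
\item\label{N3} $\bN_\rho$ preserves $\om_1$ and forces $\cf(\la_\rho)>\om$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l$ be the length of the stem. We consider only nodes of length at least $l$.

(\ref{N1}) Call $t$ \emph{settled} if the conclusion holds for $T_t$. If stationarily
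many immediate successors of $t$ are settled, then stationarily many of them have
the same $m$, and the union of their trees shows that $t$ is settled. So if the stem
is not settled, there is $T'\le_0T$ with no settled nodes. This is absurd, since the
stem of an extension of $T'$ deciding $\dot\al$ is settled.

Suppose in addition that $\dot\al$ is forced to lie below some $\tau<\rho_l$. Working
down from level $m$ and using the completeness of the nonstationary ideals, we then
obtain $T'\le_0T$ deciding $\dot\al$.

(\ref{N2}) By the last remark and fusion, we may assume that $T$ decides
$\dot g(n)$ for $n<l$, and that $T_t$ decides $\dot g(n)$ whenever $|t|=n+1>l$. For
$n<l$ let $g(n)$ be the decided value. For a node $t$ of length $n\ge l$, the value
decided at $t^\frown\xi$ is less than $\xi$, so by Fodor's lemma we may thin the tree
to make it depend only on $t$. There are fewer than $\rho_n$ nodes of length $n$, so
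these values have a bound $g(n)<\rho_n$. Now remove the nodes $t$ with
$t(n)\le g(n)$ for some $n\ge l$.

(\ref{N3}) By (\ref{N1}) and fusion, every countable set of ordinals in the extension
is contained in a ground model set of size $\rho_\om$. So $\cf(\la_\rho)>\om$.

Suppose $T\Vdash\dot g:\om\to\om_1$. We may assume that for each $t$ of length $l+k$
the tree $T_t$ forces $\dot g(k)=v(t)$. For $\be<\om_1$ define a partial rank
function. A node $t$ has $\be$-rank $0$ if $v(t)\ge\be$. Otherwise its $\be$-rank is
the least $\zeta$, if there is one, such that all but nonstationarily many immediate
successors have $\be$-rank below $\zeta$. An unranked node has stationarily many
unranked immediate successors. So if the stem has no $\be$-rank, some extension of
$T$ forces $\dot g$ to be bounded by $\be$.

Suppose instead that the stem has a $\be$-rank for every $\be<\om_1$. As the ideals
are $\om_2$-complete, we can choose a branch along which every $\be$-rank decreases
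until it reaches $0$. Then $v$ is unbounded in $\om_1$ on this countable branch, a
contradiction.
\end{proof}

Let $H\times h$ be generic for $\bQ_\rho\times\bN_\rho$. In $V[H][h]$, let $\bT_\rho$
consist of the countable closed sets of ordinals $c\subseteq Z$ such that for all
$n\in A$,
\begin{itemize}
\item $f_\al(n)<h(n)$ whenever $\al\in c$,
\item $f_\al(n)<f_\be(n)$ whenever $\al<\be$ lie in $c$.
\end{itemize}
Thus a nonempty condition has a greatest element. The order is end-extension.

\begin{lemma}\label{extend}
For each $\be<\la_\rho$, the conditions $c$ with $\max c>\be$ are dense in $\bT_\rho$.
\end{lemma}
\begin{proof}
Suppose $(q,T)\Vdash\dot c\in\dot\bT_\rho$. We may assume that $\ell(q)\ge\be$, and
that $(q,T)$ either forces $\dot c$ to be empty or forces $\max\dot c=\al$ for some
$\al\le\ell(q)$. Let $f$ be the zero function in the first case and $f_\al$ in the
second. Let $l$ be the length of the stem of $T$.

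Take a decreasing $\om$-sequence below $q$ with strictly increasing lengths, and let
$\de$ and $w$ be as in Lemma~\ref{Q}(\ref{Q3}). For $n\in A$ put $g(n)=f(n)+1$ if
$n<l$, and $g(n)=\max\{f(n)+1,w(n)\}$ otherwise. Let $q'\le q$ fix $\de$ with value
$g$. Obtain $T'$ from $T$ by removing the nodes $t$ with $t(n)\le g(n)$ for some
$n\in A\setminus l$. The entries of the stem are limit ordinals, so $T'$ forces
$g(n)<\dot h(n)$ for all $n\in A$. Hence $(q',T')$ forces that $\dot c\cup\{\de\}$ is a
condition.
\end{proof}

We do not claim that $\bT_\rho$ is countably closed. Lower bounds will instead come
from choosing the function $f_\de$ \emph{after} the sequence that it has to bound. The
proof of the last clause below adapts the approximation arguments of \cite{LM,JL}.

\begin{thm}\label{thread}
Let $\bC$ be countably closed in $V[H][h]$, and let $W$ be a generic extension of
$V[H][h]$ by $\bT_\rho\times\bC$. Then the following hold.
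\begin{enumerate}
\item\label{T1} Every $\om$-sequence of ordinals in $W$ belongs to $V[H][h]$.
\item\label{T2} The union of the $\bT_\rho$-generic filter is a club in $\la_\rho$ of
order type $\om_1$.
\item\label{T3} Every unbounded $Y\subseteq\la_\rho$ in $W$ has a countable subset that
is contained in no set $b\in V$ with $|b|^V<\rho_\om$.
\end{enumerate}
\end{thm}
\begin{proof}
Clause (\ref{T2}) follows from (\ref{T1}), Lemma~\ref{N}(\ref{N3}) and
Lemma~\ref{extend}. We prove (\ref{T1}) and (\ref{T3}) together.

Suppose $(q_0,T_0)$ forces that the sets $\dot U_k$, for $k<\om$, are dense and open
in $\dot\bT_\rho\times\dot\bC$, and that $\dot u_0$ is a condition of this product
forcing $\dot Y$ to be an unbounded subset of $\la_\rho$. Let $l$ be the length of the
stem of $T_0$. We construct in $V$ conditions $q_{k+1}\le q_k$ and
$T_{k+1}\le_{k+1}T_k$, $(\bQ_\rho\times\bN_\rho)$-names
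$\dot u_{k+1}=(\dot c_{k+1},\dot d_{k+1})$, $\bN_\rho$-names $\dot\al_k$ and $\dot y_k$
for ordinals, and sets $Y_t$ for the nodes $t\in T_k$ of length $l+k+1$. We require:
\begin{enumerate}
\item[(a)] $(q_{k+1},T_{k+1})$ forces that $\dot u_{k+1}\le\dot u_k$, that
$\dot u_{k+1}\in\dot U_k$, and that $\dot u_{k+1}\Vdash\dot y_k\in\dot Y$;
\item[(b)] $(q_{k+1},T_{k+1})$ forces
$\ell(q_k)<\dot\al_k=\max\dot c_{k+1}<\ell(q_{k+1})$;
\item[(c)] the sets $Y_t$ for $|t|=l+k+1$ are pairwise disjoint, and
$(T_{k+1})_t\Vdash\dot y_k\in Y_t$.
\end{enumerate}

For step $k$, work for the moment in $V[H]$ with $q_k\in H$. Treat the
$\rho_{l+k}$ nodes $t\in T_k$ of length $l+k+1$ one at a time. When we reach $t$, let
$\eta_t<\la_\rho$ bound the sets $Y_{t'}$ already chosen at this step. By
Lemma~\ref{extend} there are $\bN_\rho$-names $\dot u^t=(\dot c^t,\dot d^t)$ and
$\dot y^t$ such that $(T_k)_t$ forces
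\[
\dot u^t\le\dot u_k,\quad \dot u^t\in\dot U_k,\quad \max\dot c^t>\ell(q_k),\quad
\dot y^t>\eta_t,\quad \dot u^t\Vdash\dot y^t\in\dot Y.
\]
By Lemma~\ref{N}(\ref{N1}), choose $T^t\le_0(T_k)_t$ such that the nodes on some level
of $T^t$ decide $\max\dot c^t$ and $\dot y^t$. Let $Y_t$ be the set of values decided
for $\dot y^t$. It has size less than $\rho_\om$, so the recursion can continue.

Let $T_{k+1}=\bigcup_tT^t$, and let $\dot u_{k+1}$ be the name that equals $\dot u^t$
below $T^t$. Let $\dot\al_k$ and $\dot y_k$ be the names given by the decided values.
The tree $T_{k+1}$, the tables of decided values and the sets $Y_t$ are together coded
by a $\rho_\om$-sequence of ordinals, so they belong to $V$. Take $q_{k+1}\le q_k$
forcing that these particular objects have the stated properties, with
$\ell(q_{k+1})$ above all possible values of $\dot\al_k$. This completes step $k$.

Put $T_\om=\bigcap_kT_k$ and $\de=\sup_k\ell(q_k)$. Each possible value $\al$ of
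$\dot\al_k$ is fixed in $q_{k+1}$, which therefore determines $f_\al$. So in $V$ there is
an $\bN_\rho$-name $\dot g$ for the function
\[
n\mapsto\sup_{k<\om}\bigl(f_{\dot\al_k}(n)+1\bigr)\qquad(n\in A),
\]
extended by $0$ off $A$. For $n\in A$ the tree $T_\om$ forces
$f_{\dot\al_k}(n)<\dot h(n)$ for every $k$, and it forces $\cf(\dot h(n))=\om_1$ since
$\om_1$ is preserved. Hence $T_\om\Vdash\dot g\in\prod_n\dot h(n)$. By
Lemma~\ref{N}(\ref{N2}) there are $T^*\le_0T_\om$ and $g\in\prod_{n\in A}\rho_n$ in $V$
such that
\[
T^*\Vdash\dot g(n)\le g(n)<\dot h(n)\quad\text{for all }n\in A.
\]
Let $w$ be given by Lemma~\ref{Q}(\ref{Q3}) for the $q_k$. Raising $g(n)$ for $n\ge l$
and thinning $T^*$ accordingly, we may assume that $g\ge^*w$. Let $q^*$ be a lower
bound of the $q_k$ in which $\de$ is fixed with value $g$.

By (b), the condition $(q^*,T^*)$ forces $\sup_k\dot\al_k=\de$, and so it forces that
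$\bigcup_k\dot c_{k+1}\cup\{\de\}$ belongs to $\dot\bT_\rho$. As $\dot\bC$ is countably
closed, it forces that the $\dot u_k$ have a lower bound. Such a bound lies in every
$\dot U_k$, which proves (\ref{T1}). It also forces
$\{\dot y_k\mid k<\om\}\subseteq\dot Y$.

It remains to show that $T^*$ forces $\{\dot y_k\mid k<\om\}\not\subseteq b$ whenever
$b\in V$ has size less than $\rho_\om$. Given $T\le T^*$, choose $k$ so that
$\rho_{l+k}>|b|$ and $l+k$ is at least the length of the stem of $T$. Then $T$ has
$\rho_{l+k}$ nodes $t$ of length $l+k+1$. By (c), one of them satisfies
$Y_t\cap b=\emptyset$, and then $T_t\Vdash\dot y_k\notin b$.
\end{proof}

\section{Weak square}

We can now prove the main result.

\begin{thm}\label{main}
Suppose that GCH holds, $\ka$ is $\ka^{+\om+1}$-subcompact, and $A^*\subseteq\om$ is
infinite. Then there is a forcing extension preserving $\om_1$ in which
$\ka=\aleph_2$, GCH holds, and the following are true.
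\begin{enumerate}
\item\label{M1} $\prod_{n\in B}\aleph_n$ carries a very good scale whenever
$B\subseteq\om$ is infinite and $B\setminus A^*$ is finite.
\item\label{M2} Every scale in $\prod_{n\in B}\aleph_n$ is bad whenever $B\subseteq\om$
and $B\setminus A^*$ is infinite.
\item\label{M3} $\AP_{\aleph_\om}$ fails, and hence so does $\square^*_{\aleph_\om}$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. The cardinal $\ka_n$ will become
$\aleph_{n+4}$, so we use the preceding sections with $A=\{n\mid n+4\in A^*\}$. For
inaccessible $\rho<\ka$, let
\[
\bP_\rho=(\bQ_\rho\times\bN_\rho)*\bigl(\dot\bT_\rho\times\dot{\Col}(\om_1,{<}\ka)\bigr).
\]
This is $\ka$-c.c.\ and has size $\ka$, and we regard it as a summand of $\bL_\ka$. By
Lemmas~\ref{Q} and~\ref{N} and Theorem~\ref{thread} it preserves $\om_1$. It forces
$\ka=\aleph_2$. It also forces CH, because all the new reals are added by its first
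factor, which has size less than $\ka$. Counting names gives the rest of GCH.

By Lemma~\ref{S}, subsequent forcing with $\bS_\ka$ preserves cofinalities and GCH, and
adds a very good scale in $\prod_{n\in A}\ka_n$. So (\ref{M1}) holds in every extension
by $\bP_\rho*\dot\bS_\ka$. We must find one in which (\ref{M2}) and (\ref{M3}) hold too.

In $V$, fix a scale $e=\langle e_\al\mid\al<\la_\ka\rangle$ in $\prod_{n<\om}\ka_n$,
which exists by GCH, and a covering matrix $D$ for $\langle\ka_n\mid n<\om\rangle$. Let
$E_\rho$ be the set of all ordinals $\sup\pi[\la_\rho]$, where
\[
\pi:(H_{\la_\rho},\in,\bar e,\bar D)\to(H_{\la_\ka},\in,e,D)
\]
is an elementary embedding in $V$ with critical point $\rho$ and $\pi(\rho)=\ka$. Here
$\bar e$ and $\bar D$ may depend on $\pi$. By elementarity they are a scale and a
covering matrix for $\langle\rho_n\mid n<\om\rangle$.

\begin{prop}\label{stat}
There is an inaccessible $\rho<\ka$ such that some condition in $\bP_\rho*\dot\bS_\ka$
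forces $E_\rho$ to be stationary in $\la_\ka$.
\end{prop}
\begin{proof}
Suppose not. For each inaccessible $\rho<\ka$ choose a $\bP_\rho*\dot\bS_\ka$-name
$\dot C_\rho$ that is forced to be a club in $\la_\ka$ disjoint from $E_\rho$. For
$\be<\la_\ka$, let $O_\be$ be the set of $q\in\bQ_\ka$ such that for every inaccessible
$\rho<\ka$,
\[
(1_{\bP_\rho},q)\Vdash\dot C_\rho\cap(\be,\ell(q))\ne\emptyset.
\]
Each $O_\be$ is dense. Indeed, given $q$, take an $\bL_\ka$-name $\dot s$ for an extension
of $q$ which, below each summand $\bP_\rho$, decides the least element of $\dot C_\rho$
above $\be$. There are at most $\ka$ possible decisions in all, so we may apply
Lemma~\ref{Q}(\ref{Q1}) with a length exceeding all of them.

Let $O=\{(\be,q)\mid q\in O_\be\}$. By subcompactness there is an elementary embedding
\[
\pi:(H_{\la_\rho},\in,\bar e,\bar D,\bar O)\to(H_{\la_\ka},\in,e,D,O)
\]
with critical point $\rho<\ka$ and $\pi(\rho)=\ka$. Put $\ga=\sup\pi[\la_\rho]$, so that
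$\ga\in E_\rho$. Since the term forcings are uniformly definable, $\pi$ maps $\bQ_\rho$
into $\bQ_\ka$ and preserves the order. By elementarity the sections $\bar O_\be$, for
$\be<\la_\rho$, are dense in $\bQ_\rho$.

Let $G$ be $\bP_\rho$-generic for this $\rho$. Let $H$ be its $\bQ_\rho$-part, and let
$c\subseteq Z$ be the club added by $\bT_\rho$. For $q\in H$, the evaluation $\pi(q)_G$ is
a condition of length $\pi(\ell(q))$ in the partial order $\bS_\ka$ of $V[G]$. These
conditions are pairwise compatible, so
\[
s=\bigcup_{q\in H}\pi(q)_G
\]
is a $<^*$-increasing sequence with domain $\ga$, and every point of uncountable
cofinality below $\ga$ is very good for it.

We claim that $\ga$ is very good for $s$ as well. If $\al$ is fixed in $q$ with value
$f_\al$, then $\pi(\al)$ is fixed in $\pi(q)$ with value $\pi(f_\al)$. So for $\al<\be$ in
$c$ and $n\in A$,
\[
s(\pi(\al))(n)=\pi(f_\al(n))<\pi(f_\be(n))=s(\pi(\be))(n).
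\]
Every point of $c$ has cofinality $\om$ in $V$, so $\pi$ is continuous at it. Hence
$\pi[c]$ is club in $\ga$, and the claim follows.

The function $n\mapsto\sup\pi[\rho_n]$ belongs to $\prod_{n\in A}\ka_n$ and lies above
$s(\pi(\al))$ for all $\al\in c$. Appending it to $s$ therefore gives a condition
$s^*\in\bS_\ka$. For each $\be<\la_\rho$ there is $q\in H\cap\bar O_\be$. Then
$\pi(q)\in O_{\pi(\be)}$, so $s^*$ forces that $\dot C_\rho$ meets the interval
$(\pi(\be),\ga)$. Thus $s^*$ forces $\ga\in\dot C_\rho\cap E_\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{stat}, fix $\rho$ and a $\bP_\rho*\dot\bS_\ka$-generic $G*K$ such that
$E_\rho$ is stationary in $V[G][K]$. Let $H\times h$ be the $\bQ_\rho\times\bN_\rho$-part of
$G$. By Theorem~\ref{thread}(\ref{T2}), every point of $E_\rho$ has cofinality $\om_1$ in
$V[G][K]$. We work in this model, where it remains to prove (\ref{M2}) and (\ref{M3}).

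Suppose that $\AP_{\aleph_\om}$ holds. Choose $\ga\in E_\rho$ in the club that
Lemma~\ref{matrix} provides for $D$, and let $\pi$, $\bar e$ and $\bar D$ witness
$\ga\in E_\rho$. Apply the lemma to $X=\pi[\la_\rho]$ and pull the resulting set back by
$\pi$. We obtain $m<\om$ and an unbounded $Y\subseteq\la_\rho$ of order type $\om_1$ such
that
\[
Y\cap\be\subseteq\bar D(m,\be)\quad\text{for all }\be\in Y.
\]
By Lemma~\ref{S}, $Y\in V[G]$. Every countable subset of $Y$ is contained in one of the sets
$\bar D(m,\be)$, which belong to $V$ and have size at most $\rho_m$ there. This contradicts
Theorem~\ref{thread}(\ref{T3}), and (\ref{M3}) is proved.

For (\ref{M2}), suppose that $B\setminus A$ is infinite and that $\prod_{n\in B}\ka_n$
carries a good scale. Since $|\bP_\rho|<\ka_0$ and $\bS_\ka$ adds no $\om$-sequences, the
restriction of $e$ to $B$ is a scale in this product. Choose $\ga\in E_\rho$ in the club
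given by Lemma~\ref{sandwich}, with witnesses $\pi$, $\bar e$ and $\bar D$. Again apply the
lemma to $\pi[\la_\rho]$ and pull back. We obtain $m<\om$ and an unbounded
$Y\subseteq\la_\rho$ of order type $\om_1$ such that
$\langle\bar e_\al(n)\mid\al\in Y\rangle$ is strictly increasing for each
$n\in B\setminus m$. Each $\bar e_\al$ is eventually dominated by $h$. So after thinning $Y$
and increasing $m$ we may assume that $\bar e_\al(n)<h(n)$ for all $\al\in Y$ and $n\ge m$.

Let $B'=B\setminus(A\cup m)$, an infinite set. Put $g(n)=\sup_{\al\in Y}\bar e_\al(n)$ for
$n\in B'$, and $g(n)=0$ otherwise. For $n\in B'$ the ordinal $g(n)$ has cofinality $\om_1$,
whereas $h(n)$ has cofinality $\om$. Hence $g\in\prod_nh(n)$. By Lemma~\ref{S} and
Theorem~\ref{thread}(\ref{T1}), $g\in V[H][h]$. By Lemma~\ref{N}(\ref{N2}), $g$ is bounded by
a member of $\prod_n\rho_n$ that lies in $V[H]$, and hence in $V$. So $g<^*\bar e_\al$ for all
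sufficiently large $\al<\la_\rho$. But $\bar e_\al(n)<g(n)$ for all $\al\in Y$ and $n\in B'$,
a contradiction.
\end{proof}

Taking $A^*=\om$, we get a model of GCH in which every infinite product of the $\aleph_n$
carries a very good scale and $\square^*_{\aleph_\om}$ fails. Taking $A^*$ to be the set of even
numbers, we get one in which $\prod_n\aleph_{2n}$ carries a very good scale while every scale in
$\prod_n\aleph_{2n+1}$ is bad.

The choice $\rho_n=\rho^{+n+2}$ served only to make the singular cardinal become $\aleph_\om$.
If $\langle\eta_n\mid n<\om\rangle$ increases to a countable limit ordinal $\eta$, the same proof
with $\rho_n=\rho^{+\eta_n+2}$ and a $\ka^{+\eta+1}$-subcompact $\ka$ gives a very good scale at
$\aleph_\eta$ together with the failure of $\AP_{\aleph_\eta}$.

\end{document}
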